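\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HA}{{\sf HA}}
\newcommand{\PA}{{\sf PA}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\iGL}{{\sf iGL}}
\newcommand{\iKf}{{\sf iK4}}
\newcommand{\CP}{{\sf CP}}
\newcommand{\NNIL}{{\sf NNIL}}
\newcommand{\iH}{{\sf iH}^*}
\newcommand{\brt}{\blacktriangleright}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sh}{\sigma_{\HA}}
\newcommand{\shs}{\sigma_{\HA^*}}

\begin{document}
\title{The Provability Logic of $\HA^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
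\maketitle

\begin{abstract}
We prove that the provability logic of $\HA^*$, the self-completion of Heyting Arithmetic, is the modal theory $\iH$ (Definition \ref{def-logic}). This was conjectured by Ardeshir and Mojtahedi, who had settled the case of $\Sigma_1$-substitutions. We show that this logic is coNEXP-complete, and we characterize the truth provability logic and the admissible modal rules of $\HA^*$. Unlike Solovay's theorem, the result has no uniform version: no class of substitutions of bounded depth is complete.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper proves the conjecture with which Ardeshir and Mojtahedi close \cite{AM19}. It concerns the {\em Completeness Principle} $\varphi\to\Box_T\varphi$ of an arithmetical theory $T$. Over classical logic this schema implies $\Box_T\bot$. Visser \cite{Vis82} found a $\Sigma_1$-sound extension $\HA^*$ of Heyting Arithmetic $\HA$ which nevertheless proves its own Completeness Principle.

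The {\em provability logic} of $T$ consists of the modal propositions that $T$ proves whenever $\Box$ is read as $\Box_T$ and the atoms are replaced by arbitrary sentences. Allowing only $\Sigma_1$-sentences gives the larger {\em $\Sigma_1$-provability logic}. Solovay \cite{Sol76} showed that the provability logic of Peano Arithmetic $\PA$ is ${\sf GL}$, and it is known that a single substitution refutes all the non-theorems of ${\sf GL}$ (see \cite{AB}). On the intuitionistic side, the results closest to ours are the following.
\begin{itemize}
\item Visser 1982 determined the provability logic of $\PA^*$, the self-completion of $\PA$ \cite{Vis82}.
\item De Jongh and Visser 1996 embedded the prime r.e.\ Heyting algebras in the Heyting algebra of $\HA^*$ \cite{dJV}. This concerns the non-modal language.
\item Visser 2002 characterized the rules admissible in $\HA$ for $\Sigma_1$-substitutions, using $\Sigma_1$-preservativity and $\NNIL$ propositions \cite{Vis02}; see also Iemhoff \cite{Iem03}.
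\item Ardeshir and Mojtahedi determined the $\Sigma_1$-provability logics of $\HA$ \cite{AM18} and of $\HA^*$ \cite{AM19}. Visser and Zoethout gave another proof for $\HA$ \cite{VZ}. Mojtahedi found the corresponding truth logics, again for $\Sigma_1$-substitutions \cite{Moj19}.
\item Mojtahedi 2022 gave an axiomatization and a decision procedure for the full provability logic of $\HA$ \cite{Moj22}.
\end{itemize}
If the box translation $A^\Box$ belongs to the provability logic of $\HA$, then $A$ belongs to that of $\HA^*$. The converse is not formal, because a sentence refuting $A^\Box$ in $\HA$ need not be the translation of a sentence of $\HA^*$. As far as we know, the provability logic of $\HA^*$ has remained undetermined; see \cite{VL} for a recent survey.

We allow two sorts of atoms: {\em variables}, which stand for arbitrary sentences, and {\em parameters}, which stand for $\Sigma_1$-sentences.

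\begin{theorem}\label{main}
For every modal proposition $A$ the following are equivalent:
\begin{enumerate}
\item $\iH\vdash A$;
\item $\HA\vdash\sh(A^\Box)$ for every substitution $\sigma$;
\item $\HA^*\vdash\shs(A)$ for every substitution $\sigma$.
\end{enumerate}
\end{theorem}

When there are no parameters, the equivalence of 1 and 3 is the conjecture of \cite[Open problem 2]{AM19}. When there are no variables, it is the main theorem of \cite{AM19}. We also axiomatize the truth provability logic of $\HA^*$ (Theorem \ref{truth}), describe its admissible rules and its preservativity relation (Corollaries \ref{adm} and \ref{pres}), and prove that $\iH$ is coNEXP-complete (Theorem \ref{complexity}). Finally, the classical uniform completeness theorem has no analogue here. Substitutions of any fixed depth validate a non-theorem of $\iH$ (Theorem \ref{nonuniform}).

The plan of reducing arbitrary substitutions to $\Sigma_1$-substitutions by a propositional one comes from \cite{AM15,Moj22}. Our extendible models adapt the extension property from the theory of admissible rules \cite{Ghi99,Iem01,Jer07}, which van der Giessen \cite{vdG} has applied to $\iGL+\CP$. In place of the projective unifiers of \cite{Moj22}, we define a valuation by recursion on one labelled Kripke model and show that it is definable. The arithmetical step is a version of the constructions in \cite{AM18,VZ,Moj19}. It combines Solovay's function with Berarducci's ranks \cite{Ber90} and Visser's tail models \cite{Vis84}. We prove it in full, so that none of the earlier completeness theorems is assumed.

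\section{Definitions, conventions and basic facts}

\subsection{Definition of modal theories}
Modal propositions are built from atoms and $\bot$ by $\wedge,\vee,\to,\Box$. We put $\top:=\bot\to\bot$ and $\boxdot A:=A\wedge\Box A$. Fix any partition of the atoms into variables and parameters. A {\em $\Sigma$-proposition} is a parameter or a boxed proposition.

The logic $\iKf$ extends intuitionistic propositional logic $\IPC$ by necessitation and the schemata $\Box(A\to B)\to(\Box A\to\Box B)$ and $\Box A\to\Box\Box A$. Adding L\"ob's axiom $\Box(\Box A\to A)\to\Box A$ gives $\iGL$. The schema $A\to\Box A$ is called $\CP$.

Define $\{B\}E$ by recursion on $E$. It is $E$ if $E$ is $\bot$ or a $\Sigma$-proposition, it is $B\to E$ if $E$ is a variable or an implication, and $\{B\}$ commutes with $\wedge$ and $\vee$.

\begin{definition}\label{def-logic}
Let $\brt$ be the least relation with the following properties.
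\begin{itemize}
\item[A1.] $A\brt B$ whenever $\iKf\vdash A\to B$.
\item[A2.] $\brt$ is transitive.
\item[A3.] $C\brt A$ and $C\brt B$ imply $C\brt A\wedge B$.
\item[A4.] $A\brt B$ implies $\Box A\brt\Box B$.
\item[B1.] $A\brt C$ and $B\brt C$ imply $A\vee B\brt C$.
\item[B2.] $(B\to C)\wedge\Box B\brt\bigvee_{E\in Z}\{B\}E$, where $B=\bigwedge_{i<n}(E_i\to F_i)$ and $Z=\{E_0,\ldots,E_{n-1},C\}$.
\item[B3.] $A\brt B$ implies $(D\to A)\brt(D\to B)$ for every $\Sigma$-proposition $D$.
\end{itemize}
Put $\iH:=\iGL+\CP+\{\Box A\to\Box B: A\brt B\}$.
\end{definition}

Without parameters this is the theory $\iH$ of \cite{AM19}, and without variables it is their $\iH_\sigma$.

The {\em box translation} commutes with $\bot,\wedge,\vee,\Box$. It satisfies $a^\Box=\boxdot a$ for atoms $a$, and $(A\to B)^\Box=\boxdot(A^\Box\to B^\Box)$. Routine inductions show that $\iKf\vdash A^\Box\to\Box A^\Box$, and that $\iGL+\CP\vdash A$ implies $\iGL\vdash A^\Box$.

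\subsection{$\HA$ and $\HA^*$}
The language of arithmetic is $0,{\sf S},+,\cdot$. We count as $\Sigma_1$ the conjunctions and disjunctions of $\Sigma_1$-formulae. Let $\HA_j$ and $\PA_j$ be the fragments with induction only for formulae of code at most $j$. In arithmetical formulae, $\Box$, $\Box_j$, $\Box^+_j$ and $\Box^*$ denote provability in $\HA$, $\HA_j$, $\PA_j$ and $\HA^*$, with numerals substituted for free variables. Fix $j_0$ so that $\HA_{j_0}$ is verifiably $\Sigma_1$-complete. The following standard facts are verifiable in $\HA$ \cite{TvD,HP,Vis02}.
\begin{itemize}
\item {\em Conservativity.} $\PA$ is $\Pi_2$-conservative over $\HA$. In particular, the two theories prove the same implications between $\Sigma_1$-sentences.
\item {\em Reflection.} For all $j$ and $\varphi$, $\HA\vdash\Box_j\varphi\to\varphi$ and $\PA\vdash\Box_j^+\varphi\to\varphi$.
\end{itemize}

The translation $\varphi^\circ$ fixes atomic formulae, commutes with $\wedge,\vee,\exists$, and satisfies $(\varphi\to\psi)^\circ=\boxdot(\varphi^\circ\to\psi^\circ)$ and $(\forall x\,\varphi)^\circ=\boxdot\forall x\,\varphi^\circ$. By definition, $\HA^*=\{\varphi:\HA\vdash\varphi^\circ\}$. This is a theory containing $\HA$, and $\HA$ proves
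\begin{equation}\label{star}
\varphi^\circ\to\Box\varphi^\circ,\qquad S^\circ\lr S\quad(S\in\Sigma_1),\qquad \Box^*\varphi\lr\Box\varphi^\circ;
\end{equation}
see \cite{Vis82} or \cite[\S2.2]{VZ}. Hence $\HA^*$ has the disjunction property, and its $\Sigma_1$-theorems are exactly the true $\Sigma_1$-sentences.

A {\em substitution} $\sigma$ sends variables to sentences and parameters to $\Sigma_1$-sentences. Its extension $\sigma_T$ commutes with the non-modal connectives and reads $\Box$ as provability in $T$. Define $\tau(p):=\sigma(p)^\circ$ on variables, and $\tau:=\sigma$ on parameters. Then \eqref{star} gives, by induction on $A$,
\begin{equation}\label{transfer}
\HA\vdash\shs(A)^\circ\lr\tau_{\HA}(A^\Box).
\end{equation}

\subsection{Preservativity and $\NNIL$ propositions}
Let $\varphi\rhd\psi$ be the $\Pi_2$-sentence saying that $\Box(S\to\varphi)$ implies $\Box(S\to\psi)$ for every $\Sigma_1$-sentence $S$. Provably in $\HA$, the relation $\rhd$ contains provable implication and satisfies A2, A3 and B1; for B1 see \cite[9.1]{Vis02}. Directly from the definition, $\HA$ also proves, for $S\in\Sigma_1$,
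\begin{equation}\label{presrules}
\varphi\rhd\boxdot\varphi,\qquad
\varphi\rhd\psi\to(\Box\varphi\to\Box\psi),\qquad
\varphi\rhd\psi\to(S\to\varphi)\rhd(S\to\psi).
\end{equation}

The class $\NNIL$ of non-modal propositions is generated from the atoms, $\bot$ and $\top$ by $\wedge$, $\vee$ and implications with an implication-free antecedent.

\begin{theorem}[Visser \cite{Vis02}]\label{nnil}
For every non-modal $C$ there is $C^*\in\NNIL$, in the same atoms, such that $\IPC\vdash C^*\to C$ and $\HA\vdash\Box\lambda(C)\to\Box\lambda(C^*)$ for every assignment $\lambda$ of $\Sigma_1$-sentences to the atoms.
\end{theorem}

We need de Jongh's translation (cf.\ \cite[9.2]{Vis02}), iterated along a finite poset. Fix $j\geq j_0$ and a sentence $\chi_w$ for each maximal point $w$. For maximal $w$ put $\varphi^w:=\Box_j(\chi_w\to\varphi)$. For the other points, called {\em inner}, $(\cdot)^w$ fixes atomic formulae, commutes with $\wedge,\vee,\exists$, and satisfies
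\[
(\varphi\to\psi)^w=(\varphi^w\to\psi^w)\wedge\bigwedge_{v>w}(\varphi\to\psi)^v,\qquad
(\forall x\,\varphi)^w=\forall x\,\varphi^w\wedge\bigwedge_{v>w}(\forall x\,\varphi)^v.
\]

\begin{lemma}\label{dJ}
The following are verifiable in $\PA$.
\begin{enumerate}
\item $\PA\vdash\varphi^w\to\varphi^v$ for $w\leq v$.
\item $\PA\vdash S^w\lr S$ for inner $w$ and $S\in\Sigma_1$.
\item If $\HA_j\vdash\varphi$, then $\PA\vdash\varphi^w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 follow by induction on the formula and downward induction on $w$, using the $\Sigma_1$-completeness of $\HA_j$.

For 3 we show, by downward induction on $w$, that $\Gamma\vdash_{\HA_j}\varphi$ implies $\Gamma^w\vdash_{\PA}\varphi^w$. For maximal $w$ this follows from the derivability conditions. For inner $w$, use induction on a natural deduction derivation. In the introduction rules for $\to$ and $\forall$, the extra conjuncts come from item 1 and the claim for $v>w$. The other rules translate to themselves. An induction axiom for $\psi$ is handled by induction for $\psi^w$, with the extra conjuncts obtained in the same way. The remaining axioms are covered by item 2. All these proof transformations are primitive recursive.
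\end{proof}

The next principle is due to de Jongh and Visser. We include the argument for the form that we use.

\begin{lemma}\label{visser}
Let $\beta=\bigwedge_{i<n}(\varphi_i\to\psi_i)$. Suppose that $\varphi_0,\ldots,\varphi_n$ are built by $\wedge,\vee$ from $\Sigma_1$-sentences and some further sentences $\chi$. Obtain $\bar\varphi_i$ from $\varphi_i$ by replacing each of these further sentences $\chi$ by $\beta\to\chi$. Then $\HA\vdash(\beta\to\varphi_n)\rhd\bigvee_{i\leq n}\bar\varphi_i$.
\end{lemma}
\begin{proof}
By conservativity we may reason in $\PA$. Suppose that $\HA_j\vdash S\to(\beta\to\varphi_n)$, with $j\geq j_0$. Use the poset $w<v$, with $\chi_v=\beta$. Replacing each $\chi$ by $\chi^v$ turns $\varphi_i$ into a $\Sigma_1$-sentence $\tilde\varphi_i$, and $\PA\vdash\varphi_i^w\to\tilde\varphi_i$.

Inside $\PA$, if $S$ holds and all the $\tilde\varphi_i$ fail, then $\beta^w$ holds. Lemma \ref{dJ} then gives $\varphi_n^w$, a contradiction. So $\PA$, and hence $\HA$, proves $S\to\bigvee_i\tilde\varphi_i$. By reflection, $\HA\vdash S\to\bigvee_i\bar\varphi_i$.
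\end{proof}

\section{Propositional modal logics}

\subsection{Extendible models}
A {\em frame} is a poset $(K,\leq)$ with a relation $R\subseteq{<}$ such that $k\leq k'\mathrel{R}l'\leq l$ implies $kRl$. A {\em model} adds a persistent valuation. The non-modal connectives are forced as usual, and $k\Vdash\Box A$ iff $l\Vdash A$ whenever $kRl$.

Fix a finite set $\Phi$ of propositions, closed under subformulae. An empty intersection of subsets of $\Phi$ is taken to be $\Phi$. A {\em type} is a set $t\subseteq\Phi$ which omits $\bot$, is closed under modus ponens, and treats the conjunctions and disjunctions in $\Phi$ according to their truth tables. Write $t^\Sigma$ for the set of $\Sigma$-propositions in $t$. For $y\subseteq\Phi$, write $t\lhd y$ if $t\subseteq y$ and, for all $E\to F\in\Phi$,
\[
E\to F\in t\iff E\to F\in y\ \text{ and }\ (E\notin t\text{ or }F\in t).
\]
Note that $t\lhd t$ for every type $t$. For a node $k$ of a model, put
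\[
t_k:=\{A\in\Phi:k\Vdash A\},\qquad b_k:=\{A\in\Phi:k\Vdash\Box A\}=\bigcap_{kRl}t_l .
\]
The forcing clauses give $t_k\lhd\bigcap_{l>k}t_l$.

\begin{definition}
An {\em extendible $\Phi$-model} is a finite model with a root $r$, together with sets $G_k$ of types, such that:
\begin{itemize}
\item[E1.] $t_k\in G_k$, and $k\leq l$ implies $G_l\subseteq G_k$;
\item[E2.] $kRl$ implies $b_k\subseteq\bigcap G_l$;
\item[E3.] for every $Y\subseteq G_k$ there is $t\in G_k$ with $t^\Sigma=t_k^\Sigma$ and $t\lhd b_k\cap\bigcap Y$.
\end{itemize}
It is {\em reflexive} if also $b_r\subseteq\bigcap G_r$.
\end{definition}

\subsection{From theories to extendible models}
In this subsection a {\em theory} is a set of propositions that contains $\iH$ and is closed under modus ponens. It is {\em prime} if it omits $\bot$ and has the disjunction property. As usual, a theory omitting $A$ extends to a prime theory omitting $A$. A theory $u$ is {\em closed} if $A\in u$ and $A\brt B$ imply $B\in u$. Put $\Box^{-1}u:=\{A:\Box A\in u\}$.

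\begin{lemma}\label{closed}
Let $u$ be a theory and $v$ a closed theory.
\begin{enumerate}
\item $\Box^{-1}u$ is a closed theory containing $u$.
\item $u[D]:=\{B: A\wedge D\brt B\text{ for some }A\in u\}$ is a closed theory containing $u$ and $D$.
\item The theory generated by $v$ and any set of $\Sigma$-propositions is closed.
\item If $u$ is prime and $v\subseteq u$, there is a closed prime theory $g$ with $v\subseteq g\subseteq u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from the axioms of $\iH$, item 2 from A1--A3, and item 3 from repeated use of B3.

For 4, take a maximal closed theory $g$ between $v$ and $u$. Suppose that $D_1\vee D_2\in g$ and $D_1,D_2\notin g$. By item 2 there are $A_i\in g$ and $B_i\notin u$ with $A_i\wedge D_i\brt B_i$. By A1, A2 and B1,
\[
A_1\wedge A_2\wedge(D_1\vee D_2)\brt B_1\vee B_2 .
\]
So $B_1\vee B_2\in g\subseteq u$, although $u$ is prime.
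\end{proof}

\begin{lemma}\label{extension}
Let $g$ be a closed prime theory, let $u_1,\ldots,u_n\supseteq g$ be theories, where $n\geq0$, and put $v:=\Box^{-1}g\cap u_1\cap\dots\cap u_n$. There is a prime theory $u\supseteq g$, with the same $\Sigma$-propositions as $g$, such that $u\cap\Phi\lhd v\cap\Phi$.
\end{lemma}
\begin{proof}
Note that $g\subseteq v$. Define a set $J$ by recursion. It contains $\bot$, the $\Sigma$-propositions outside $g$, and the variables and implications outside $v$. It contains a conjunction iff it contains some conjunct, and a disjunction iff it contains both disjuncts. Induction on $E$ gives:
\begin{itemize}
\item[(a)] if $E\notin J$, then $E\in v$;
\item[(b)] if $E\in J$ and $B\in v$, then $\{B\}E\notin g$.
\end{itemize}
For (b) we use that $g$ is prime, and that $B\to E\in g$ would imply $E\in v$.

Let $X:=\{E\to F\in v:E\in J\}$. We claim that the theory generated by $g\cup X$ is disjoint from $J$. Otherwise $B\to C\in g$ for some $C\in J$ and some conjunction $B$ of members of $X$. Since $B\in v$, we have $\Box B\in g$. As $g$ is closed and prime, B2 gives $\{B\}E\in g$ for some $E\in J$, contrary to (b).

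Let $u$ be maximal among the theories containing $g\cup X$ and disjoint from $J$. It is prime because $J$ contains $\bot$ and is closed under $\vee$. It has the same $\Sigma$-propositions as $g$, and $u\subseteq v$ by (a).

It remains to show that $E\to F\in v$ and $E\notin u$ imply $E\to F\in u$. By maximality, $E\to C\in u$ for some $C\in J$. Now $E\wedge C\in J$ and $E\wedge C\to F\in v$. Hence $E\wedge C\to F\in X\subseteq u$, and so $E\to F\in u$.
\end{proof}

\begin{theorem}\label{finite}
Let $u$ be a prime theory and $n=|\Phi|$. There is an extendible $\Phi$-model, with at most $(2n+1)^{2n}$ nodes, such that $t_r=u\cap\Phi$ and $b_r=\Box^{-1}u\cap\Phi$. If $u$ is closed, we can also have $\bigcap G_r=t_r$.
\end{theorem}
\begin{proof}
We build a tree in which each node $k$ carries a prime theory $u_k$. Some nodes are {\em marked}, and these also carry a closed prime theory $g_k\subseteq u_k$ with the same $\Sigma$-propositions as $u_k$. Put $u_r:=u$. The root is marked, with $g_r:=u$, iff $u$ is closed. A node $k$ has children of two kinds.
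\begin{itemize}
\item For each $E\to F\in\Phi\setminus u_k$ with $E\notin u_k$, there is a child $l$ with $u_l\supseteq u_k\cup\{E\}$ and $F\notin u_l$. It is marked iff $k$ is. In that case, Lemma \ref{closed}(3,4) gives a closed prime $g_l\subseteq u_l$ containing $g_k$ and all $\Sigma$-propositions of $u_l$.
\item For each $A\in\Phi$ with $\Box A\notin u_k$, there is a {\em modal} child $l$. It is marked, and $u_l=g_l$ is a closed prime theory that contains $\Box^{-1}u_k\cup\{\Box A\}$ and omits $A$. Such a theory exists by Lemma \ref{closed}, since $\Box A\to A\notin\Box^{-1}u_k$ by L\"ob's axiom.
\end{itemize}
Put $\Phi':=\Phi\cup\{\Box A:A\in\Phi\}$. Along every edge, $u_k\cap\Phi'$ increases strictly. So both the height and the branching are at most $2n$, which gives the bound.

Let $\leq$ be the tree order, and let $kRl$ hold iff $k<l$ and the path from $k$ to $l$ contains a modal edge. This is a frame. Both $u_k$ and, where defined, $g_k$ increase along $\leq$. If $kRl$, then $l$ is marked and $\Box^{-1}u_k\subseteq g_l$. Let $k$ force the atoms in $u_k$. Induction on $A\in\Phi'$ now gives $k\Vdash A$ iff $A\in u_k$.

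For marked $k$, put $G_k:=\{u'\cap\Phi:u'\supseteq g_k\text{ is prime}\}$. For unmarked $k$, let $G_k$ consist of all types containing $t_k^\Sigma$. Then E1 and E2 hold, and $\bigcap G_r=t_r$ if $r$ is marked. For marked $k$, E3 is Lemma \ref{extension}, because $\Box^{-1}g_k=\Box^{-1}u_k$.

Let $k$ be unmarked and $Y\subseteq G_k$. Then $y:=b_k\cap\bigcap Y$ is an intersection of types containing $t_k^\Sigma$. Define $t$ by recursion on propositions. Omit $\bot$ and all variables, put $t^\Sigma:=t_k^\Sigma$, use the truth tables for $\wedge$ and $\vee$, and use the equivalence in the definition of $\lhd$ for implications. Then $t$ is a type, and $t\subseteq y$ by induction. This proves E3.
\end{proof}

\subsection{The labelled model and a definable valuation}\label{sec-labelled}
Let $K$ be a finite frame with root $r$. Add a tail $r>r_1>r_2>\cdots$, in which each $r_n$ is $R$-related to everything strictly above it. Call the resulting frame $K^\omega$.

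Take the disjoint union of all finite posets with an order-preserving labelling $\ell$ into $K^\omega$, one from each isomorphism class. Write $\sqsubseteq$ for its order. Introduce new atoms $q_k$ for $k\in K^\omega$, and define
\[
x\Vdash q_k\iff k\leq\ell(x),\qquad xRz\iff\ell(x)R\ell(z),\qquad x\preceq z\iff x\sqsubseteq z\text{ or }xRz .
\]
With $\preceq$ as the intuitionistic order, this is a model $\M_K$. It has no infinite ascending chains. Indeed, the label increases strictly at an $R$-step, which can happen only finitely often, and the other steps stay inside one finite poset.

Let $\pi(x)$ be $\ell(x)$ if $\ell(x)\in K$, and $r$ otherwise. Put $\bar q_r:=\top$, and $\bar q_k:=q_k$ for the other $k\in K$. Thus $x\Vdash\bar q_k$ iff $k\leq\pi(x)$.

Suppose that we are given sets $e(k,y)\subseteq y$, for $k\in K$ and $y\subseteq\Phi$. Define $f(x)\subseteq\Phi$ by downward recursion. Put $y(x):=\bigcap_{z\succ x}f(z)$. Call $x$ {\em idle} if some $z\succ x$ has $\pi(z)=\pi(x)$ and $f(z)=y(x)$. Then set
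\[
f(x):=\begin{cases}y(x)&\text{if $x$ is idle,}\\ e(\pi(x),y(x))&\text{otherwise.}\end{cases}
\]
The {\em state} of $x$ is the pair $(\pi(x),f(x))$. States belong to the finite poset $K\times\mathcal P(\Phi)$, and they increase weakly along $\preceq$.

\begin{lemma}\label{definable}
For every $a\in K\times\mathcal P(\Phi)$ there is a non-modal proposition $\alpha_a$ which is forced exactly at the nodes of state $\geq a$.
\end{lemma}
\begin{proof}
We use downward induction on $a=(k,t)$. The proposition $\gamma:=\bigvee_{c>a}\alpha_c$ defines the nodes of state $>a$. For $A\in\Phi$ put
\[
\delta_A:=\gamma\to\bigvee\{\alpha_c:c=(k',t')>a\text{ and }A\in t'\}.
\]
Call $z$ {\em critical} if it is maximal among the nodes that do not force $\gamma$. A critical node $z$ is not idle, since an idle node has the state of one of its strict successors. Moreover, it forces $\delta_A$ iff $A\in y(z)$. For $l\in K$ and $y\subseteq\Phi$, put
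\[
\eta_{l,y}:=\bar q_l\wedge\bigwedge_{A\in y}\delta_A\wedge\Bigl(\Bigl(\bigvee_{m\in K,\ m\not\leq l}\bar q_m\vee\bigvee_{A\in\Phi\setminus y}\delta_A\Bigr)\to\gamma\Bigr).
\]
A critical node $z$ forces $\eta_{l,y}$ iff $\pi(z)=l$ and $y(z)=y$, and then its state is $(l,e(l,y))$. Every node that does not force $\gamma$ lies below a critical node. Hence
\[
\alpha_a:=\bar q_k\wedge\bigwedge\{\eta_{l,y}\to\gamma:(l,e(l,y))\neq a\}
\]
is forced at $x$ iff $\pi(x)\geq k$ and every critical $z\succeq x$ has state $a$.

This condition holds if $x$ has state $\geq a$. Conversely, assume the condition. We show by downward induction that every $z\succeq x$ has state $\geq a$. This is clear if $z$ forces $\gamma$ or is critical. Otherwise some $z'\succ z$ does not force $\gamma$. By the induction hypothesis, all strict successors of $z$ have state $\geq a$, so $z'$ has state exactly $a$. Thus $y(z)=t$ and $k\leq\pi(z)\leq\pi(z')=k$. Therefore $z$ is idle and has state $a$.
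\end{proof}

\begin{theorem}\label{theta}
Let $\K$ be an extendible $\Phi$-model with frame $K$. Put $Q:=\top$ if $\K$ is reflexive, and $Q:=q_r$ otherwise. There is a propositional substitution $\theta$, sending parameters to disjunctions of the $\bar q_k$, such that for all $A\in\Phi$,
\[
A\in\bigcap G_r\quad\Longrightarrow\quad\M_K\Vdash Q\to\theta(A)\quad\Longrightarrow\quad\K,r\Vdash A .
\]
\end{theorem}
\begin{proof}
Consider the types $t\in G_k$ with $t^\Sigma=t_k^\Sigma$ and $t\lhd y$. Let $e(k,y)$ be $t_k$ if $t_k$ is one of them. Otherwise let it be any one of them, or $\emptyset$ if there is none. Define $f$ from this $e$.

One of the labelled posets is $K$ with the identity labelling. Write $\hat k$ for its point with label $k$. We prove the following by downward induction, for all $x\Vdash Q$ and with $k=\pi(x)$:
\begin{itemize}
\item[(a)] $\bigcap_{xRz}f(z)=b_k$;
\item[(b)] $f(x)\in G_k$, $f(x)^\Sigma=t_k^\Sigma$ and $f(x)\lhd y(x)$;
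\item[(c)] if $x=\hat k$, then $f(x)=t_k$.
\end{itemize}

For (a), let $xRz$, so that $f(z)\in G_{\pi(z)}$. If $\ell(x)\in K$, then $b_k\subseteq f(z)$ by E2. If $\ell(x)$ lies in the tail, then $\K$ is reflexive and $k=r$, and the same inclusion follows from E1. Conversely, $kRl$ implies $xR\hat l$, and $f(\hat l)=t_l$. So the intersection is contained in $\bigcap_{kRl}t_l=b_k$.

If $x$ is idle, (b) follows from the induction hypothesis and $t\lhd t$. Otherwise put $Y:=\{f(z):z\succ x\}$. Then $Y\subseteq G_k$ by E1, and $y(x)=b_k\cap\bigcap Y$ by (a). So (b) follows from E3.

For (c), all strict successors of $\hat k$ have labels $>k$, so $\hat k$ is not idle. Also $y(\hat k)=b_k\cap\bigcap_{l>k}t_l=\bigcap_{l>k}t_l$. Hence $t_k\lhd y(\hat k)$, and $f(\hat k)=t_k$.

For variables $p$ and parameters $s$, define
\[
\theta(p):=\bigvee\{\alpha_{(k,t)}:p\in t\},\qquad\theta(s):=\bigvee\{\bar q_k:s\in t_k\}.
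\]
We claim that $x\Vdash\theta(A)$ iff $A\in f(x)$, for all $x\Vdash Q$ and $A\in\Phi$. The proof is by induction on $A$. For atoms use Lemma \ref{definable} and (b). The cases $\bot,\wedge,\vee$ hold because $f(x)$ is a type. By (a) and (b),
\[
x\Vdash\Box\theta(B)\iff B\in b_{\pi(x)}\iff\Box B\in t_{\pi(x)}\iff\Box B\in f(x).
\]
If $E\to F\in f(x)$, then $x\Vdash\theta(E\to F)$, because $f$ is monotone and types are closed under modus ponens. If $E\to F\notin f(x)$, choose a maximal $z\succeq x$ with $E\to F\notin f(z)$. Then $E\to F\in y(z)$, and $f(z)\lhd y(z)$ gives $E\in f(z)$ and $F\notin f(z)$. So $x\nVdash\theta(E\to F)$.

This proves the claim. The theorem follows, since $f(x)\in G_r$ for all $x\Vdash Q$, and $f(\hat r)=t_r$.
\end{proof}

\section{The Provability Logic of $\HA^*$}

\subsection{The Soundness Theorem}

\begin{theorem}[Soundness]\label{sound}
Let $\sigma$ be a substitution, and write $A':=\sh(A^\Box)$. If $A\brt B$, then $\HA\vdash A'\rhd B'$. If $\iH\vdash A$, then $\HA\vdash A'$.
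\end{theorem}
\begin{proof}
Since $\iGL$ is sound for $\HA$, we have $\HA\vdash A'$ for every theorem $A$ of $\iGL+\CP$. We prove the first assertion by induction on $\brt$. The cases A1--A3 and B1 are immediate, and A4 follows from \eqref{presrules}. For B3, the sentence $D'$ is $\Sigma_1$, so \eqref{presrules} gives
\[
(D\to A)'\ \rhd\ (D'\to A')\ \rhd\ (D'\to B')\ \rhd\ \boxdot(D'\to B').
\]

For B2, put $\beta:=\bigwedge_{i<n}(E_i'\to F_i')$. Then $\HA\vdash B'\lr\boxdot\beta$, so $((B\to C)\wedge\Box B)'$ implies $\beta\to C'$. Each $E'$ with $E\in Z$ is built by $\wedge,\vee$ from $\Sigma_1$-sentences and sentences $D'$, where $D$ is a variable or an implication. Lemma \ref{visser} replaces each such $D'$ by $\beta\to D'$. Moreover,
\[
(\beta\to D')\ \rhd\ \boxdot(\beta\to D')\ \rhd\ (B\to D)'.
\]
As $\rhd$ is compatible with $\wedge$ and $\vee$, we obtain $(\beta\to C')\rhd\bigvee_{E\in Z}(\{B\}E)'$, as required.

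By \eqref{presrules}, $A\brt B$ now implies $\HA\vdash(\Box A\to\Box B)'$. The second assertion follows by induction on derivations.
\end{proof}

\subsection{The Completeness Theorem}
We first realize the labelled model in arithmetic. Let $W$ be a finite frame with root $0$, such that $0Rk$ for all $k\neq0$. Put $R[k]:=\{l:kRl\}$. Given sentences $\lambda_k$ for $k\in W$, write
\[
\lambda_U:=\bigvee_{k\in U}\lambda_k,\qquad\lambda_{>k}:=\bigvee_{l>k}\lambda_l,\qquad N_k:=\lambda_k\to\lambda_{>k}.
\]

\begin{lemma}\label{solovay}
There are $\Sigma_1$-sentences $\lambda_k$, false for $k\neq0$, such that $\HA$ proves:
\begin{itemize}
\item[\rm S1.] $\lambda_0$, and $\lambda_k\wedge\lambda_l\lr\bigvee_{m\geq k,l}\lambda_m$;
\item[\rm S2.] $\lambda_k\to\Box\lambda_{R[k]}$, for $k\neq0$;
\item[\rm S3.] $\lambda_k\wedge\Box N_l\to\lambda_{>k}$, for $kRl$;
\item[\rm S4.] $N_m\rhd N_l$, for $0\neq l\leq m$.
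\end{itemize}
\end{lemma}
\begin{proof}
The {\em rank} of a $\PA$-proof is the least $j$ for which it is a $\PA_j$-proof. Every proof can be padded to arbitrarily large proofs with the same conclusion and rank.

Using the recursion theorem, define primitive recursive functions $h$ and $\rho$, with $\lambda_k:=\exists n\,(k\leq h(n))$, as follows. Put $h(0)=\rho(0)=0$. Suppose that $n$ codes a $\PA$-proof of some $N_m$, that this proof has rank $j$, and that
\[
\text{(i) } h(n)Rm\qquad\text{or}\qquad\text{(ii) } h(n)<m\text{ and }j<\rho(n).
\]
Then put $h(n+1):=m$ and $\rho(n+1):=j$. Otherwise both values stay unchanged.

Provably in $\PA$, the function $h$ is monotone and has a limit, and $N_k$ says that this limit is not $k$. If the limit is $m\neq0$, then $\Box^+_jN_m$ holds for the final value $j$ of $\rho$. Since $\PA$ is sound, the true limit is therefore $0$.

By conservativity, it suffices to prove S1--S4 in $\PA$. Monotonicity gives S1. For S3, if the limit were $k$, a sufficiently large proof of $N_l$ would cause a move of kind (i).

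For S2, suppose that $h(n)\geq k$ and $\rho(n)=j$. Then $\PA$ proves these facts, as well as reflection for $\PA_j$. Reason inside $\PA$, and let $m$ be the limit. If no move of kind (i) occurs from stage $n$ on, the final value of $\rho$ is at most $j$. Then $\Box^+_jN_m$, hence $N_m$, which is absurd. So such a move occurs, and $\lambda_{R[k]}$ holds. We have shown that $\PA\vdash\lambda_{R[k]}$, and conservativity gives $\Box\lambda_{R[k]}$.

For S4, we may assume that $l<m$. Suppose that $\Box_j(S\to N_m)$, where $S\in\Sigma_1$ and $j\geq j_0$. Reason inside $\PA$, assuming that $S$ holds and the limit is $l$. By $\Sigma_1$-completeness, $\Box_j^+N_m$. By reflection for $N_l$, the final value of $\rho$ exceeds $j$. So a sufficiently large proof of $N_m$ causes a move of kind (ii), a contradiction. Thus $\PA\vdash S\to N_l$. This sentence is equivalent in $\HA$ to a $\Pi_2$-sentence, so $\Box(S\to N_l)$.
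\end{proof}

\begin{theorem}\label{arith}
Let $K$ be a finite rooted frame, and $\Psi$ a finite set of modal propositions in the atoms $q_k$. There is an assignment $\lambda$ of $\Sigma_1$-sentences to these atoms such that, for all $A\in\Psi$,
\[
\HA^*\vdash\lambda_{\HA^*}(A)\iff\M_K\Vdash A .
\]
\end{theorem}
\begin{proof}
We may assume that $\Psi$ is closed under subformulae. Choose $n$ so large that $K_n:=K\cup\{r_1,\ldots,r_n\}$ contains the indices of all atoms in $\Psi$, and that each member of $\Psi$ not valid in $\M_K$ fails at a node with label in $K_n$. Apply Lemma \ref{solovay} to $W:=K_{n+1}$, with $0:=r_{n+1}$, and put $\lambda(q_k):=\lambda_k$. From now on we consider only the nodes with labels in $W$. They form an upward closed set.

Let $C$ be a non-modal proposition in the atoms $q_k$, $k\in W$. Write $\Vdash_0$ for forcing with respect to $\sqsubseteq$ instead of $\preceq$. Put
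\[
[C]:=\{k\in W:x\Vdash_0C\text{ whenever }\ell(x)\geq k\},\qquad\Box[C]:=\{k\in W:R[k]\subseteq[C]\}.
\]
Both sets are upward closed. Call $C$ {\em stable} if $W\setminus\{0\}\subseteq[C]$ implies $0\in[C]$.

\medskip\noindent{\em Step 1: $\HA\vdash\lambda_{[C]}\to\lambda(C)$.}
Let $\Delta$ be the conjunction of the formulae in S1, written with $q$ in place of $\lambda$. In a finite Kripke model of $\Delta$, the set $\{k:x\Vdash q_k\}$ is nonempty, downward closed and directed. It is thus the set of points below some label $\ell(x)$. So these models are exactly the finite posets labelled in $W$. By the finite model property, $\IPC\vdash\Delta\wedge q_k\to C$ for each $k\in[C]$. Now use S1.

\medskip\noindent{\em Step 2: if $l\neq0$ and $l\notin[C]$, then $\HA\vdash\Box\lambda(C)\to\Box N_l$.}
We first show, by induction on $B\in\NNIL$, that
\[
x\nVdash_0B\ \text{ and }\ \ell(x)=m\neq0\quad\Longrightarrow\quad\HA\vdash\lambda(B)\rhd N_m .
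\]
If $B=q_k$, then $k\not\leq m$, and $\lambda_k\to N_m$ by S1. The cases $\bot,\top,\wedge$ are trivial, and the case $\vee$ uses B1. Let $B=D\to B_1$, with $D$ implication-free. Take $z\sqsupseteq x$ with $z\Vdash_0D$ and $z\nVdash_0B_1$, and let $m':=\ell(z)$. By S1, $\lambda_{m'}$ implies $\lambda(D)$. The induction hypothesis, \eqref{presrules} and S4 give
\[
\lambda(B)\ \rhd\ (\lambda_{m'}\to\lambda(B_1))\ \rhd\ (\lambda_{m'}\to N_{m'})\ \rhd\ N_{m'}\ \rhd\ N_m .
\]
Now $C$ fails at a node with label $\geq l$, and hence so does the proposition $C^*$ of Theorem \ref{nnil}. By S4 we get $\HA\vdash\lambda(C^*)\rhd N_l$. So $\HA$ proves that $\Box\lambda(C)$ implies $\Box\lambda(C^*)$, which implies $\Box N_l$.

\medskip\noindent{\em Step 3: if $C$ is stable, then $\HA\vdash\Box\lambda(C)\lr\lambda_{\Box[C]}$.}
For $k\notin\Box[C]$, Step 2 and S3 give $\Box\lambda(C)\wedge\lambda_k\to\lambda_{>k}$. By downward induction, $\Box\lambda(C)\wedge\lambda_k\to\lambda_{\Box[C]}$ is provable for every $k$. Take $k=0$.

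Conversely, let $k\in\Box[C]$. If $k\neq0$, then $\lambda_k\to\Box\lambda(C)$ by S2 and Step 1. If $k=0$, stability gives $0\in[C]$, so $\HA\vdash\lambda(C)$ by Step 1.

\medskip\noindent{\em Step 4.}
Write $q_U:=\bigvee_{k\in U}q_k$. For $A\in\Psi$ define a non-modal proposition $A^\flat$. The operation fixes atoms, commutes with $\bot,\wedge,\vee$, and satisfies
\[
(\Box A)^\flat:=q_{\Box[A^\flat]},\qquad(A\to B)^\flat:=(A^\flat\to B^\flat)\wedge q_{\Box[A^\flat\to B^\flat]} .
\]
We have $x\Vdash_0q_{\Box[C]}$ iff $z\Vdash_0C$ for all $z$ with $xRz$. Since $\preceq$ is the union of $\sqsubseteq$ and $R$, induction gives $x\Vdash A$ iff $x\Vdash_0A^\flat$.

By the choice of $n$, each $A^\flat$ with $A\in\Psi$ is stable. So is $A^\flat\to B^\flat$, for $A\to B\in\Psi$. Indeed, suppose that it holds at all nodes with label in $K_n$. These nodes form a $\preceq$-upward closed set, so they force $A\to B$. Hence $A\to B$ is valid in $\M_K$, and $A^\flat\to B^\flat$ holds everywhere.

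Step 3 and \eqref{star} now give, by induction on $A\in\Psi$,
\[
\HA\vdash\lambda_{\HA^*}(A)^\circ\lr\lambda(A^\flat).
\]
If $\M_K\Vdash A$, then $0\in[A^\flat]$, and $\HA\vdash\lambda(A^\flat)$ by Step 1. Otherwise $0\notin\Box[A^\flat]$, so $\lambda_{\Box[A^\flat]}$ is false. By Step 3 and the soundness of $\HA$, we get $\HA\nvdash\lambda(A^\flat)$.
\end{proof}

\begin{theorem}[Completeness]\label{realize}
For every extendible $\Phi$-model $\K$ there are a substitution $\sigma$ and a $\Sigma_1$-sentence $S$ such that, for all $A\in\Phi$,
\[
A\in\bigcap G_r\quad\Longrightarrow\quad\HA^*\vdash S\to\shs(A)\quad\Longrightarrow\quad\K,r\Vdash A .
\]
If $\K$ is reflexive, we can take $S=\top$.
\end{theorem}
\begin{proof}
Take $Q$ and $\theta$ from Theorem \ref{theta}, and apply Theorem \ref{arith} to $\{Q\to\theta(A):A\in\Phi\}$. Put $S:=\lambda(Q)$, and $\sigma(a):=\lambda_{\HA^*}(\theta(a))$ for atoms $a\in\Phi$. Send all other atoms to $\bot$. Then $\sigma$ sends parameters to $\Sigma_1$-sentences, and $\shs(A)=\lambda_{\HA^*}(\theta(A))$ for $A\in\Phi$.
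\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{sound} shows that 1 implies 2, and \eqref{transfer} shows that 2 implies 3. Suppose that $\iH\nvdash A$. Take a prime theory omitting $A$, and let $\Phi$ be the set of subformulae of $A$. Theorem \ref{finite} gives an extendible $\Phi$-model whose root does not force $A$. Theorem \ref{realize} then gives $\sigma$ with $\HA^*\nvdash\shs(A)$.
\end{proof}

\subsection{Truth, admissibility and preservativity}
Call a modal theory {\em reflexive} if it is closed under the rule $\Box A/A$. For every $\sigma$, the set $\{A:\HA^*\vdash\shs(A)\}$ is a prime reflexive theory. On finite sets of propositions there is no further constraint.

\begin{theorem}\label{exact}
Let $u$ be a prime reflexive theory and $\Phi$ a finite set of propositions. There is a substitution $\sigma$ such that, for all $A\in\Phi$, we have $\HA^*\vdash\shs(A)$ iff $A\in u$.
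\end{theorem}
\begin{proof}
Close $\Phi$ under subformulae. Since $u=\Box^{-1}u$, the theory $u$ is closed. Theorem \ref{finite} gives a model with $b_r=\bigcap G_r=t_r=u\cap\Phi$. This model is reflexive, so Theorem \ref{realize} applies with $S=\top$.
\end{proof}

\begin{theorem}\label{truth}
The sentence $\shs(A)$ is true for every $\sigma$ iff $A$ follows in classical propositional logic from these axioms:
\begin{gather*}
\Box B\quad(\text{for }\iH\vdash B),\qquad\Box(B\to C)\to(\Box B\to\Box C),\qquad\neg\Box\bot,\\
\Box(B\vee C)\to\Box B\vee\Box C,\qquad\Box\Box B\to\Box B,\qquad s\lr\Box s\quad(\text{for parameters }s).
\end{gather*}
\end{theorem}
\begin{proof}
The axioms are true under every $\sigma$, by Theorem \ref{main} and the properties of $\HA^*$ noted after \eqref{star}.

Suppose that $A$ does not follow from them. Take a Boolean valuation $v$ of the atoms and boxed propositions which satisfies the axioms and falsifies $A$. Then $u:=\{B:v(\Box B)=1\}$ is a prime reflexive theory. Apply Theorem \ref{exact} to the subformulae of $A$. The resulting $\sigma$ gives the boxed subformulae and the parameters of $A$ the truth values prescribed by $v$.

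It remains to correct the variables. The sentence $\neg\Box^*\bot$ is true, but $\HA^*$ refutes it, by $\CP$ and L\"ob's axiom. Replace $\sigma(p)$ by $\sigma(p)\vee\neg\Box^*\bot$ if $v(p)=1$, and by $\sigma(p)\wedge\neg\neg\Box^*\bot$ if $v(p)=0$. The new sentence has truth value $v(p)$ and is $\HA^*$-equivalent to the old one. So the truth values of the boxed subformulae do not change, and the interpretation of $A$ is now false.
\end{proof}

A rule $A/B$ is {\em admissible} in $\HA^*$ if $\HA^*\vdash\shs(A)$ implies $\HA^*\vdash\shs(B)$, for every $\sigma$.

\begin{corollary}\label{adm}
The rule $A/B$ is admissible in $\HA^*$ iff $\iH\vdash A\to\Box^nB$ for some $n\geq0$.
\end{corollary}
\begin{proof}
The condition is sufficient because $\HA^*$ is $\Sigma_1$-sound. For the converse, note that for any theory $u$ the set $\{C:D\to\Box^nC\in u\text{ for some }n\}$ is a reflexive theory containing $u$ and $D$. So if the condition fails, there is a maximal reflexive theory $u$ containing $A$ and omitting $B$.

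This theory is prime. Indeed, suppose that $D_1\vee D_2\in u$ and $D_1,D_2\notin u$. By maximality and $\CP$, there is a single $n$ such that both $D_i\to\Box^nB$ belong to $u$. Then $B\in u$, a contradiction. Now apply Theorem \ref{exact}.
\end{proof}

\begin{corollary}\label{pres}
The following are equivalent.
\begin{enumerate}
\item For every $\sigma$ and every $\Sigma_1$-sentence $S$, if $\HA^*\vdash S\to\shs(A)$ then $\HA^*\vdash S\to\shs(B)$.
\item $T\wedge A\brt B$ for some theorem $T$ of $\iH$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\HA^*\vdash S\to\varphi$ iff $\HA\vdash S\to\varphi^\circ$. So 2 implies 1, by Theorem \ref{sound} and \eqref{transfer}. If 2 fails, Lemma \ref{closed}(2,4) gives a closed prime theory containing $A$ and omitting $B$. Then Theorems \ref{finite} and \ref{realize} refute 1.
\end{proof}

\subsection{Complexity and the failure of uniform completeness}
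In this subsection we assume that there are infinitely many variables. For non-modal $A,B$ without parameters, put
\[
U(A,B):=\Box(\Box\bot\to A)\to\Box(\Box\bot\to B).
\]

\begin{lemma}\label{ipc}
$\iH\vdash U(A,B)$ iff the rule $A/B$ is admissible in $\IPC$.
\end{lemma}
\begin{proof}
By Iemhoff's theorem \cite{Iem01}, every admissible rule of $\IPC$ is derivable in $\IPC$ extended with the rules
\[
(G\to E_n\vee E_{n+1})\vee D\ \Big/\ \bigvee_{i\leq n+1}(G\to E_i)\vee D,\qquad\text{where }G=\bigwedge_{i<n}(E_i\to F_i).
\]
The relation $\Box\bot\wedge A\brt B$ between $A$ and $B$ contains $\IPC$-consequence and satisfies A2, A3 and B1. It contains the rules above by B2, since $\iKf$ proves $\Box\bot\to\Box G$ and $\{G\}E\to(G\to E)$. So it holds whenever $A/B$ is admissible. Then B3 gives $(\Box\bot\to A)\brt(\Box\bot\to B)$, and hence $\iH\vdash U(A,B)$.

Conversely, suppose that $\iH\vdash U(A,B)$ and $\IPC\vdash\theta(A)$, where $\theta$ is non-modal. By Theorem \ref{main}, $\iH$ is closed under substitution for variables and under $\Box C/C$. Hence $\iH\vdash\Box\bot\to\theta(B)$. Replacing all outermost boxed subformulae by $\top$ sends theorems of $\iH$ to theorems of $\IPC$. So $\IPC\vdash\theta(B)$.
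\end{proof}

\begin{theorem}\label{complexity}
$\iH$ is decidable, and in fact coNEXP-complete.
\end{theorem}
\begin{proof}
Admissibility in $\IPC$ is coNEXP-hard by a theorem of Je\v{r}\'abek \cite{Jer07}. So Lemma \ref{ipc} gives hardness.

Let $\Phi$ be the set of subformulae of $A$, and $n:=|\Phi|$. By Theorems \ref{main}, \ref{finite} and \ref{realize}, $\iH\nvdash A$ iff $A$ fails at the root of an extendible $\Phi$-model with at most $(2n+1)^{2n}$ nodes. Such a model can be guessed and checked in exponential time. To check E3, run through the sets $y\subseteq\Phi$. Such a set has the form $b_k\cap\bigcap Y$ with $Y\subseteq G_k$ iff $y=b_k\cap\bigcap\{t\in G_k:y\subseteq t\}$.
\end{proof}

An arithmetical formula has {\em depth at most $d$} if it is built from $\Sigma_1$-formulae by $\wedge,\vee,\exists$ and at most $d$ nested uses of $\to$ and $\forall$. Every formula has finite depth.

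\begin{theorem}\label{nonuniform}
For every $d$ there is a proposition $U_d$, in the variables $p,p_1,p_2,p_3$, such that $\iH\nvdash U_d$ but $\HA^*\vdash\shs(U_d)$ whenever $\sigma(p)$ has depth at most $d$. In particular, no single substitution refutes all the non-theorems of $\iH$.
\end{theorem}
\begin{proof}
We use a ladder in the style of Rieger and Nishimura. For $\{i,i',i''\}=\{1,2,3\}$, put
\[
H_{0,i}:=p_{i'}\wedge p_{i''}\to p_i,\qquad H_{n+1,i}:=H_{n,i}\to H_{n,i'}\vee H_{n,i''} .
\]
Let $N:=2d+1$ and $U_d:=U(p\lr H_{N,1},\ \bigvee_iH_{0,i})$. The corresponding rule is not admissible in $\IPC$, as we see by substituting $H_{N,1}$ for $p$. So $\iH\nvdash U_d$, by Lemma \ref{ipc}.

Let $\sigma(p)$ have depth at most $d$. Since $\HA+\Box\bot\vdash\varphi^\circ\lr\varphi$ for every $\varphi$, \eqref{star} gives, for all non-modal $A,B$,
\begin{equation}\label{same}
\HA\vdash\shs(U(A,B))\lr\sh(U(A,B)).
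\end{equation}
By conservativity, it thus suffices to prove $\sh(U_d)$ in $\PA$. We identify non-modal propositions with their images under $\sigma$. Reason in $\PA$, and suppose that $\HA_j\vdash\Box\bot\to(p\lr H_{N,1})$, where $j\geq j_0$.

Apply Lemma \ref{dJ} to the poset of pairs $(n,i)$, where $0\leq n\leq N$ and $i\in\{1,2,3\}$. We call $n$ the {\em level}. The point $(n,i)$ lies below $(n-1,i')$, below $(n-1,i'')$, and below all points of level at most $n-2$. At the maximal points put $\chi_{(0,i)}:=p_{i'}\wedge p_{i''}$. For inner $w$, the formula $(\varphi\to\psi)^w$ unfolds as follows: $\varphi^v\to\psi^v$ holds for all inner $v\geq w$, and $(\varphi\to\psi)^v$ holds for all maximal $v>w$. The same applies to $\forall$.

\medskip\noindent{\em Claim 1. If $\varphi$ has depth at most $c$, then $\PA\vdash\varphi^w\lr\varphi^{w'}$ for all $w,w'$ of level at least $2c+1$.}

Use induction on $\varphi$. The $\Sigma_1$ case is Lemma \ref{dJ}(2), and the cases $\wedge,\vee,\exists$ are immediate. For $\to$ and $\forall$, the immediate subformulae have equivalent translations at all levels $\geq2c-1$. Both $w$ and $w'$ lie below every point of level at most $2c-1$, and the remaining points add nothing to the unfolded condition.

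\medskip\noindent{\em Claim 2. $\PA$ proves that, if $\neg\Box_jH_{0,i}$ for all $i$, then $H_{n,i}^w$ fails exactly when $w\leq(n,i)$.}

The sentence $\chi_{(0,i)}$ implies $H_{0,i'}$ and $H_{0,i''}$, and hence all the $H_{n,l}$ with $n\geq1$. On the other hand, $H_{0,i}^{(0,i)}$ and $p_i^{(0,i)}$ are both equivalent to $\Box_jH_{0,i}$, so they fail. This settles the maximal points.

An inner point $v$ lies below $(0,i')$ or $(0,i'')$, so $(p_{i'}\wedge p_{i''})^v$ fails by Lemma \ref{dJ}(1). By unfolding, this gives the case $n=0$. For the induction step, $H_{n,i}^v\to H_{n,i'}^v\vee H_{n,i''}^v$ fails at an inner point $v$ iff $v$ lies below $(n,i')$ and $(n,i'')$ but not below $(n,i)$. This happens iff $v=(n+1,i)$. The claim follows by unfolding.

\medskip
Inside $\PA$, assume $\Box\bot$ and $\neg\Box_jH_{0,i}$ for all $i$. By Lemma \ref{dJ}, $p^w\lr H_{N,1}^w$ holds for every inner $w$. By Claim 2, $p^{(N,2)}$ holds and $p^{(N,1)}$ fails. This contradicts Claim 1. So $\PA\vdash\Box\bot\to\bigvee_i\Box_jH_{0,i}$. Conservativity and reflection give $\HA\vdash\Box\bot\to\bigvee_iH_{0,i}$, which is the conclusion of $\sh(U_d)$.
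\end{proof}

\begin{remark}
By \eqref{star}, $\HA$ and $\HA^*$ prove the same implications between $\Sigma_1$-sentences. So by \eqref{same}, $\HA\vdash\sh(U(A,B))$ iff $\HA^*\vdash\shs(U(A,B))$. Hence the provability logic of $\HA$ is coNEXP-hard as well, and it too has no complete class of substitutions of bounded depth.
\end{remark}

\subsection*{Open problems}
\begin{enumerate}
\item Corollary \ref{pres} describes preservativity between propositions of the language with $\Box$. It does not give the preservativity logic of $\HA^*$, in which $\rhd$ is a connective and may be nested (see \cite{LV}). What is that logic?
\item Which theories have the form $\{A:\HA^*\vdash\shs(A)\}$? Theorem \ref{exact} describes their finite fragments, while Theorem \ref{nonuniform} shows that $\iH$ itself is not one of them.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AM15} M. Ardeshir and M. Mojtahedi, \emph{Reduction of provability logics to $\Sigma_1$-provability logics}, Logic J. IGPL 23 (2015), 842--847.
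\bibitem{AM18} M. Ardeshir and M. Mojtahedi, \emph{The $\Sigma_1$-provability logic of $\HA$}, Ann. Pure Appl. Logic 169 (2018), 997--1043.
\bibitem{AM19} M. Ardeshir and M. Mojtahedi, \emph{The $\Sigma_1$-provability logic of $\HA^*$}, J. Symbolic Logic 84 (2019), 1118--1135; arXiv:1805.06763.
\bibitem{AB} S. Artemov and L. Beklemishev, \emph{Provability logic}, Handbook of Philosophical Logic, 2nd ed., vol.~13, Springer.
\bibitem{Ber90} A. Berarducci, \emph{The interpretability logic of Peano arithmetic}, J. Symbolic Logic 55 (1990), 1059--1089.
\bibitem{Ghi99} S. Ghilardi, \emph{Unification in intuitionistic logic}, J. Symbolic Logic 64 (1999), 859--880.
\bibitem{vdG} I. van der Giessen, \emph{Admissible rules for six intuitionistic modal logics}, Ann. Pure Appl. Logic 174 (2023), 103233.
\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.
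\bibitem{Iem01} R. Iemhoff, \emph{On the admissible rules of intuitionistic propositional logic}, J. Symbolic Logic 66 (2001), 281--294.
\bibitem{Iem03} R. Iemhoff, \emph{Preservativity logic: an analogue of interpretability logic for constructive theories}, Math. Logic Quart. 49 (2003), 230--249.
\bibitem{Jer07} E. Je\v{r}\'abek, \emph{Complexity of admissible rules}, Arch. Math. Logic 46 (2007), 73--92.
\bibitem{dJV} D. de Jongh and A. Visser, \emph{Embeddings of Heyting algebras}, in Logic: From Foundations to Applications, Oxford Univ. Press, 1996, 187--213.
\bibitem{LV} T. Litak and A. Visser, \emph{Lewis meets Brouwer: constructive strict implication}, Indag. Math. 29 (2018), 36--90.
\bibitem{Moj19} M. Mojtahedi, \emph{Hard provability logics}, arXiv:1911.04284.
\bibitem{Moj22} M. Mojtahedi, \emph{On the provability logic of $\HA$}, arXiv:2206.00445.
\bibitem{Sol76} R. Solovay, \emph{Provability interpretations of modal logic}, Israel J. Math. 25 (1976), 287--304.
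\bibitem{TvD} A. S. Troelstra and D. van Dalen, \emph{Constructivism in Mathematics}, vol.~I, North-Holland, 1988.
\bibitem{Vis82} A. Visser, \emph{On the completeness principle: a study of provability in Heyting's arithmetic and extensions}, Ann. Math. Logic 22 (1982), 263--295.
\bibitem{Vis84} A. Visser, \emph{The provability logics of recursively enumerable theories extending Peano arithmetic at arbitrary theories extending Peano arithmetic}, J. Philos. Logic 13 (1984), 97--113.
\bibitem{Vis02} A. Visser, \emph{Substitutions of $\Sigma^0_1$-sentences: explorations between intuitionistic propositional logic and intuitionistic arithmetic}, Ann. Pure Appl. Logic 114 (2002), 227--271.
\bibitem{VL} A. Visser and T. Litak, \emph{Lewis and Brouwer meet strong L\"ob}, arXiv:2404.11969.
\bibitem{VZ} A. Visser and J. Zoethout, \emph{Provability logic and the completeness principle}, Ann. Pure Appl. Logic 170 (2019), 718--753.
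\end{thebibliography}
\end{document}
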